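\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\erf}{erf}

\begin{document}
\title[Optimal data and rates for fully nonlinear parabolic equations]{Convergence to self-similarity for fully nonlinear parabolic equations: the optimal class of data and the rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
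We determine the long-time behavior of every nonnegative solution of
\[
u_t+F(D^2u)=0 \quad\mbox{in } \R^n\times\R_+,
\]
at the scale of the self-similar solution $\Phi$, where $F$ is uniformly elliptic and positively homogeneous. Armstrong and Trokhimtchouk proved convergence to a multiple of $\Phi$ for data with Gaussian decay. With no hypothesis on the data, we show that such convergence holds if and only if a conserved nonlinear mass is finite, and that it is then uniform in $\R^n$. We estimate the mass and the error by explicit integrals of the data. For every rotationally invariant $F$ we obtain the optimal rate $t^{-1/2}$ and the second term of the expansion. This rate is false for general $F$: in each dimension $n\geq4$ there are Bellman operators for which smooth, compactly supported data converge at an arbitrarily slow algebraic rate.
\end{abstract}

\maketitle

\section{Introduction and main results}

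Self-similar solutions matter in the theory of diffusion because they describe what remains of a general solution after a long time. For the heat equation this description is complete. A nonnegative solution with initial data $g$ approaches a multiple of the Gaussian kernel precisely when the conserved mass $\int g$ is finite. If the first moment of $g$ is also finite, the error is smaller than the solution by a factor $t^{-1/2}$, and its leading part disappears when the kernel is placed at the center of mass (see V\'azquez \cite{V}).

Sharp rates and higher order expansions are also known for the fast diffusion and porous medium equations; see Denzler, Koch and McCann \cite{DKM} and Seis \cite{Se}. They rest on conservation laws and on an explicit linearized operator. Neither is available for the fully nonlinear equation
\begin{equation}\label{eq:pde}
u_t+F(D^2u)=0 \quad\mbox{in } \R^n\times\R_+ .
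\end{equation}
Throughout the paper, $F$ is uniformly elliptic and positively homogeneous in the sense of \eqref{eq:hyp} below. It need not be convex, concave or differentiable.

Armstrong and Trokhimtchouk \cite[Theorems 1.1 and 1.2]{AT} proved that there is exactly one pair consisting of an exponent $\alpha=\alpha^+(F)>0$ and a positive solution $\Phi$ of \eqref{eq:pde} such that $\Phi(0,1)=1$, $\Phi(\cdot,1)$ has Gaussian decay, and $\Phi$ is invariant under the rescalings
\[
\cT_\sigma u(x,t):=\sigma^\alpha u(\sigma^{1/2}x,\sigma t),\qquad \sigma>0.
\]
They also proved that if $0\leq g\leq C_0e^{-B|x|^2}$, then the bounded solution with initial data $g$ satisfies $\cT_\sigma u\to C^*[g]\Phi$ locally uniformly as $\sigma\to\infty$, for a constant $C^*[g]$ which is positive unless $g\equiv0$. Their compactness argument gives no rate, and they asked for more information about $C^*[g]$.

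Our first result removes the hypothesis on the data altogether. For any continuous $g\geq0$, define the \emph{mass} of $g$ by
\begin{equation}\label{eq:mass}
\cM[g]:=\sup\left\{C^*[f] : f\in C_c(\R^n),\ 0\leq f\leq g\right\}\in[0,\infty].
\end{equation}
In the next three theorems, $u\in C(\R^n\times[0,\infty))$ is an arbitrary nonnegative viscosity solution of \eqref{eq:pde} with $g:=u(\cdot,0)\not\equiv0$, and $M:=\cM[g]$. The constants $C$ depend only on $F$.

\begin{thm}\label{thm:all}
We have $\cM[u(\cdot,t)]=M>0$ for every $t\geq0$. If $M<\infty$, then $u\leq CMt^{-\alpha}$ and
\[
\lim_{t\to\infty}t^\alpha\|u(\cdot,t)-M\Phi(\cdot,t)\|_{L^\infty(\R^n)}=0 .
\]
If $M=\infty$, then $\cT_\sigma u\to\infty$ locally uniformly in $\R^n\times\R_+$ as $\sigma\to\infty$.
\end{thm}

Both the mass and the error can be estimated directly from the data. Put
\[
g_*(r):=\min_{r\leq|x|\leq2r}g(x),\qquad g^*(r):=\sup_{|x|\geq r}g(x).
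\]

\begin{thm}\label{thm:quant}
The mass satisfies
\begin{equation}\label{eq:twosided}
\frac1C\int_0^\infty g_*(r)\,r^{2\alpha-1}\,dr\leq M\leq C\int_0^\infty g^*(r)\,r^{2\alpha-1}\,dr .
\end{equation}
There is $\gamma=\gamma(F)\in(0,1]$ such that, if the last integral is finite, then for all $t>0$
\begin{equation}\label{eq:error}
t^\alpha\|u(\cdot,t)-M\Phi(\cdot,t)\|_{L^\infty(\R^n)}
\leq C\int_0^\infty\min\Big\{1,\frac r{\sqrt t}\Big\}^{\gamma}g^*(r)\,r^{2\alpha-1}\,dr .
\end{equation}
\end{thm}

Thus, if $g$ is comparable near infinity to a nonincreasing function of $|x|$, the solution converges to a multiple of $\Phi$ if and only if
\[
\int_{\R^n}g(x)\,|x|^{2\alpha-n}\,dx<\infty .
\]
For instance, when $g\sim|x|^{-2\alpha}(\log|x|)^{-s}$, this happens exactly for $s>1$.

The solutions $\Phi(x-x_0,t+1)$ show that \eqref{eq:error} never holds with $\gamma>1$. The natural question is whether it holds with $\gamma=1$, as it does for the heat equation. It does whenever $F(N)$ depends only on the eigenvalues of $N$. We call such operators \emph{rotationally invariant}.

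\begin{thm}\label{thm:sharp}
If $F$ is rotationally invariant, then \eqref{eq:error} holds with $\gamma=1$. If moreover $\int_0^\infty g^*(r)r^{2\alpha}\,dr<\infty$, there is a unique $x_0\in\R^n$ such that
\begin{equation}\label{eq:center}
\lim_{t\to\infty}t^{\alpha+1/2}\|u(\cdot,t)-M\Phi(\cdot-x_0,t)\|_{L^\infty(\R^n)}=0 .
\end{equation}
\end{thm}

This covers the Pucci operators, the Barenblatt equation of elasto-plastic filtration, and every $F$ when $n=1$. The point $x_0$ is unchanged by a shift of time. It is therefore a second conserved quantity, which replaces the center of mass. Without symmetry the answer to the question is negative, and in fact no positive exponent works for all $F$.

\begin{thm}\label{thm:slow}
Let $n\geq4$ and $0<\gamma<1$. There exist an operator $F$ satisfying \eqref{eq:hyp}, for which $\Phi=t^{-\alpha}e^{-|x|^2/4t}$, and a nonnegative $g\in C_c^\infty(\R^n)$, such that the bounded solution with data $g$ satisfies
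\[
\liminf_{t\to\infty}t^{\alpha+\gamma/2}\|u(\cdot,t)-\cM[g]\Phi(\cdot,t)\|_{L^\infty(\R^n)}>0 .
\]
The operator can be taken convex, and it can be taken concave.
\end{thm}

The anomalous exponent of the Barenblatt equation goes back to Barenblatt and Sivashinskii \cite{BS}, and the convergence theorem for that equation is due to Kamin, Peletier and V\'azquez \cite{KPV}. The existence of $\Phi$ was obtained independently of \cite{AT} by Meneses and Quaas \cite{MQ}. Armstrong and Zeitouni \cite{AZ} later proved two-sided bounds by $\Phi$ for a discrete analogue arising from controlled martingales. The closest predecessor of our results is \cite[Theorem 1.2]{AT}.

Our starting point is a decay of oscillation with an allowance for the tails. It is modeled on the proof of Harris' ergodic theorem by Hairer and Mattingly \cite{HM}, and the use of an exponential weight to control the tails is taken from \cite{AT}. Theorem~\ref{thm:all} then follows from the strict monotonicity and lower semicontinuity of the mass. For Theorem~\ref{thm:sharp} we replace the missing spectral theory by a Liouville theorem for limits of difference quotients of solutions. Its proof combines Aleksandrov's reflection idea with a count of nodal domains of the Sturm type (compare Matano \cite{Ma}), and it is turned into an estimate by a blow-up argument in the manner of Simon \cite{Si}. The example in Theorem~\ref{thm:slow} diffuses slowly across the fibers of the Hopf fibration. Anisotropic angular diffusion was used to produce small exponents for linear equations by Safonov \cite{Sa}, and the fact that a Gaussian solves an equation governed by an extreme eigenvalue of $D^2u$ is used in \cite{AZ}.

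Section~\ref{sec:notation} collects notation and standard facts. Section~\ref{sec:rapid} treats rapidly decaying data. The four theorems are proved, in order, in Sections~\ref{sec:all}--\ref{sec:slow}.

\section{Notation and hypotheses}\label{sec:notation}

We write $\R_+=(0,\infty)$. For $0<\lambda\leq\Lambda$ and a symmetric matrix $N$, let $\cP^+(N)$ and $\cP^-(N)$ be the supremum and the infimum of $-\trace(AN)$ over the symmetric matrices $\lambda I\leq A\leq\Lambda I$. Our hypotheses are
\begin{equation}\label{eq:hyp}
\cP^-(N-N')\leq F(N)-F(N')\leq\cP^+(N-N'),\qquad F(sN)=sF(N)\quad(s\geq0).
\end{equation}

\begin{remark}
The operator $N\mapsto-F(-N)$ also satisfies \eqref{eq:hyp}. Hence each theorem has a counterpart for nonpositive solutions, in terms of the exponent $\alpha^-$ and the solution $\Phi^-$ of \cite{AT}.
\end{remark}

Equations and inequalities are understood in the viscosity sense. A \emph{solution} is a solution of $u_t+F(D^2u)=0$. We reserve the words \emph{subsolution} and \emph{supersolution} for continuous functions satisfying, respectively,
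\[
w_t+\cP^-(D^2w)\leq0\qquad\mbox{and}\qquad w_t+\cP^+(D^2w)\geq0 .
\]
The class of functions satisfying both is denoted by $\cS$. It is closed under multiplication by real constants, parabolic dilations and locally uniform limits. A \emph{barrier} is a smooth function $Z$ with $Z_t+\cP^-(D^2Z)\geq0$. A subsolution minus a barrier is a subsolution, a supersolution plus a barrier is a supersolution, and the minimum of two supersolutions is a supersolution.

We use the following standard results; see \cite{CIL,IS,Wa}.
\begin{enumerate}
\item[(A)] The difference of two solutions belongs to $\cS$. Bounded, uniformly continuous initial data determine a unique bounded solution. A bounded supersolution lies above any bounded solution of $v_t+\cP^+(D^2v)=0$ with smaller initial data.
\item[(B)] \emph{Maximum principle.} Let $\Omega\subseteq\R^n$ be open. A subsolution in $\Omega\times(t_0,t_1)$ which is bounded above by $Ce^{C|x|^2}$, and has nonpositive upper limits on the parabolic boundary, is nonpositive.
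\item[(C)] Functions in $\cS$ satisfy the interior H\"older estimate of Krylov and Safonov. Nonnegative ones satisfy the Harnack inequality, and hence the strong maximum principle.
\item[(D)] \emph{Weak Harnack inequality.} Let $\Omega$ be a domain, $Q\subset\Omega\times(1,4)$ a compact cylinder and $D\subset\Omega$ a compact set. There is $\eta>0$ such that every nonnegative supersolution $v$ in $\Omega\times(1,\infty)$ with $|\{v\geq1\}\cap Q|\geq|Q|/2$ satisfies $v(\cdot,4)\geq\eta$ on $D$.
\item[(E)] \emph{Local maximum principle.} A nonnegative subsolution $v$, continuous in the closure of $B_1(x)\times(t-1,t)$, satisfies $v(x,t)\leq C\|v\|_{L^1(B_1(x)\times(t-1,t))}$.
\item[(F)] Solutions satisfy interior H\"older estimates for $Du$. If $F$ is convex or concave, the same is true for $D^2u$ and $u_t$.
\end{enumerate}

Let $\varphi:=\Phi(\cdot,1)$. By \cite{AT} and (F), $\varphi\in C^1(\R^n)$, both $\varphi$ and $D\varphi$ have Gaussian decay, and
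\begin{equation}\label{eq:profile}
F(D^2\varphi)=\alpha\varphi+\tfrac12\,y\cdot D\varphi\quad\mbox{in }\R^n .
\end{equation}

Set $\rho(y):=\exp(-\sqrt{1+|y|^2})$. Let $X$ be the space of continuous functions with
\[
\|f\|:=\sup_{\R^n}|f|/\rho<\infty,
\]
and let $X_+$ be its cone of nonnegative elements. The supremum norm is written $\|\cdot\|_\infty$. Translates are denoted by $f^z:=f(\cdot+z)$. Note that $\|f^z\|\leq e^{|z|}\|f\|$, and that $z\mapsto\varphi^z$ is a $C^1$ map into $X$.

Since $|D^2\rho|\leq C\rho$, the function $Z_1(x,t):=e^{\kappa(t-1)}\rho(x)$ is a barrier for a suitable $\kappa>0$. Thus every bounded subsolution $w$ which is continuous for $t\geq1$ satisfies
\begin{equation}\label{eq:tail}
w(x,t)\leq e^{\kappa(t-1)}\|w(\cdot,1)\|\,\rho(x).
\end{equation}

The profile of a function $w$ at time $t$ is
\[
w_{[t]}(y):=t^\alpha w(\sqrt t\,y,t)=\cT_tw(y,1).
\]
For $f\in X$, let $u$ be the bounded solution with $u(\cdot,1)=f$, and define $\cR f:=u_{[4]}$. Then $\cR^kf=u_{[4^k]}$. The map $\cR$ is monotone and positively homogeneous, it is Lipschitz on $X$ by \eqref{eq:tail}, and
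\[
\cR\varphi=\varphi,\qquad\cR(f^z)=(\cR f)^{z/2}.
\]
Finally, $\chi(x):=\min\{1,(2-|x|)_+\}$. Given $g$, we denote by $u_R$ the bounded solution with $u_R(\cdot,0)=g\chi(\cdot/R)$.

\section{Convergence for rapidly decaying data}\label{sec:rapid}

The following lemma will be used twice: in $\R^n$ with $H=\Phi$, and in a half-space with $H$ a derivative of $\Phi$.

\begin{lem}\label{lem:osc}
Let $\Omega$ be $\R^n$ or a half-space $\{x\cdot e>0\}$, where $|e|=1$. Let $h\in C(\overline\Omega)$ be positive in $\Omega$ and zero on $\partial\Omega$, with $h/\rho\to0$ at infinity. Let $\mu\geq0$ and $H:=t^{-\alpha-\mu}h(x/\sqrt t)$. There are $C,\delta>0$ with the following property.

Let $w$ be bounded and continuous on $\overline\Omega\times[1,\infty)$ and vanish on $\partial\Omega\times[1,\infty)$. Assume that $w-cH\in\cS$ for every $c\in J$, where either $J=\R$, or $J=[0,\infty)$ and $w\geq0$. If $c_0\in J$ and $|w(\cdot,1)-c_0h|\leq\ep_0\rho$, then there is $c\in J$ such that
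\[
|c-c_0|\leq C\ep_0\qquad\mbox{and}\qquad|t^\mu w_{[t]}-ch|\leq C\ep_0t^{-\delta}\rho\quad\mbox{in }\Omega,\ \mbox{for all }t\geq1 .
\]
\end{lem}

\begin{proof}
If $\Omega=\R^n$, put $Z:=Z_1$. Otherwise put $Z:=\min\{Z_1,Z_2\}$, where
\[
Z_2(x,t):=\erf\big(x\cdot e/\sqrt{4\lambda(t-1)}\big).
\]
This is a barrier in $\Omega\times(1,\infty)$, because it is concave in $x$ there and solves $\partial_tZ_2=\lambda\Delta Z_2$. In both cases $Z_{[4]}/\rho$ tends to zero at infinity and on $\partial\Omega$. Hence there is $K>0$ such that
\begin{equation}\label{eq:K}
4^\mu Z_{[4]}\leq\tfrac12\rho+Kh\quad\mbox{in }\Omega .
\end{equation}

Suppose that $a\leq b$ belong to $J$, that $\ep\geq0$, and that
\begin{equation}\label{eq:trap}
ah-\ep\rho\leq w(\cdot,1)\leq bh+\ep\rho .
\end{equation}
Write $\ell:=b-a$. By the maximum principle, applied with each barrier separately,
\[
v:=w-aH+\ep Z\qquad\mbox{and}\qquad v':=bH-w+\ep Z
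\]
are nonnegative supersolutions. Since $v+v'\geq\ell H$, one of them is at least $\ell H/2$ on half of a fixed cylinder $Q\subset\Omega\times(1,4)$. Suppose that it is $v$; the other case is symmetric. The set $\{h\geq\rho/(16K)\}$ is a compact subset of $\Omega$. So (D) gives $\eta\in(0,\frac12]$, independent of $w,a,b,\ep$, such that
\[
4^\mu v_{[4]}\geq\eta\ell\Big(h-\frac{\rho}{16K}\Big)\quad\mbox{in }\Omega .
\]
We combine this with $v'\geq0$ and \eqref{eq:K}. It follows that $4^\mu\cT_4w$, which satisfies the same hypotheses as $w$, obeys \eqref{eq:trap} with
\[
a'=a+\eta\ell-K\ep,\qquad b'=b+K\ep,\qquad\ep'=\frac\ep2+\frac{\eta\ell}{16K}.
\]
(In the other case $a'=a-K\ep$ and $b'=b-\eta\ell+K\ep$.) In both cases $b'\in J$. If $J=[0,\infty)$ and $a'<0$, we replace $a'$ by $0$, which is allowed because $w\geq0$. Now
\[
(b'-a')+8K\ep'\leq(1-\tfrac\eta2)\ell+6K\ep\leq(1-\tfrac\eta2)(\ell+8K\ep).
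\]

Start from $a_0=b_0=c_0$ and $\ep_0$, and iterate. We obtain
\[
b_k-a_k+8K\ep_k\leq8K\ep_0(1-\tfrac\eta2)^k,\qquad|b_{k+1}-b_k|\leq b_k-a_k+K\ep_k .
\]
Thus $a_k$ and $b_k$ converge geometrically to some $c\in J$. This gives the conclusion at the times $t=4^k$, with $4^{-\delta}=1-\eta/2$. Comparison with $Z_1$ extends it to the intermediate times.
\end{proof}

For $f\in X_+$, let $u$ be the bounded solution with $u(\cdot,1)=f$. The lemma applies to $u$ with $H=\Phi$ and $J=[0,\infty)$. Therefore $C^*[f]:=\lim_{t\to\infty}t^\alpha u(0,t)$ exists, and for all $c\geq0$ and $t\geq1$,
\begin{equation}\label{eq:rapid}
|C^*[f]-c|+t^\delta\|u_{[t]}-C^*[f]\varphi\|\leq C\|f-c\varphi\| .
\end{equation}
The limit does not depend on the time at which the data are prescribed. So $C^*$ agrees with the constant of \cite{AT} and is conserved by the flow. It is monotone, positively homogeneous and translation invariant, and $C^*[\cR f]=C^*[f]$. By \eqref{eq:rapid} and the maximum principle,
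\begin{equation}\label{eq:cont}
|C^*[f]-C^*[f']|\leq Ct^{-\delta}(\|f\|+\|f'\|)+t^\alpha\|f-f'\|_\infty\quad\mbox{for all }t\geq1 .
\end{equation}
Hence $C^*$ is continuous under uniform convergence on bounded subsets of $X_+$. In particular $C^*=\cM$ on $X_+$, and from now on we write only $\cM$. For $g\in C_c(\R^n)$, and then for every continuous $g\geq0$, rescaling the solution gives
\begin{equation}\label{eq:scaling}
\cM[\sigma^\alpha g(\sigma^{1/2}\,\cdot+z)]=\cM[g]\qquad(\sigma>0,\ z\in\R^n).
\end{equation}

The mass is not known to be additive, but the next lemma is an adequate substitute.

\begin{lem}\label{lem:gain}
For each positive $\zeta\in C(\R^n)$ there is $\eta>0$ with the following property. If $f_0,\dots,f_m\in X_+$ and $c,a_0,\dots,a_{m-1}\geq0$ satisfy $f_0\geq c\varphi$ and $f_{k+1}\geq\cR f_k+a_k\zeta$, then $\cM[f_m]\geq c+\eta\sum_ka_k$.
\end{lem}

\begin{proof}
Let $K$ be as in \eqref{eq:K} for $H=\Phi$. For $s\geq0$, say that $f$ has property $P(s)$ if
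\[
f\geq(s+2K\ep)\varphi-\ep\rho\quad\mbox{for some }\ep\geq0 .
\]
If $f\in X_+$ satisfies this inequality, then by the maximum principle and \eqref{eq:K}, $\cR f$ satisfies it with $\ep/2$ in place of $\ep$. Thus $\cR$ preserves $P(s)$, and by iteration $P(s)$ implies $\cM[f]\geq s$.

The function $2\varphi-\rho/(2K)$ is negative outside a compact set. So $\zeta\geq\eta(2\varphi-\rho/(2K))$ for some $\eta>0$, which says that $\zeta$ has property $P(\eta)$. Adding inequalities, we find by induction that $f_k$ has property $P(c+\eta\sum_{j<k}a_j)$.
\end{proof}

\begin{cor}\label{cor:strict}
If $c\geq0$ and $f$ is continuous, with $f\geq c\varphi$ and $f\not\equiv c\varphi$, then $\cM[f]>c$.
\end{cor}

\begin{proof}
Replacing $f$ by $\min\{f,(c+1)\varphi\}$, we may assume that $f\in X_+$. By the strong maximum principle, $\zeta:=\cR f-c\varphi$ is positive. Apply Lemma~\ref{lem:gain} with $f_0=c\varphi$, $f_1=\cR f$ and $a_0=1$.
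\end{proof}

\section{Convergence for arbitrary nonnegative data}\label{sec:all}

In this section we prove Theorem~\ref{thm:all}. We first observe that the mass has the Fatou property:
\begin{equation}\label{eq:fatou}
0\leq g_j\to g\ \mbox{locally uniformly}\quad\Longrightarrow\quad\cM[g]\leq\liminf_{j\to\infty}\cM[g_j].
\end{equation}
Indeed, if $f\in C_c(\R^n)$ and $0\leq f\leq g$, then $\cM[g_j]\geq\cM[\min\{f,g_j\}]\to\cM[f]$ by \eqref{eq:cont}.

The next lemma is a version of Widder's uniqueness theorem \cite{Wi}.

\begin{lem}\label{lem:widder}
Let $u\in C(\R^n\times[0,\infty))$ be a nonnegative solution with initial data $g$. Then $u_R\uparrow u$ locally uniformly in $\R^n\times\R_+$ as $R\to\infty$, and $\cM[u(\cdot,t)]=\cM[g]$ for all $t>0$.
\end{lem}

\begin{proof}
The function $u_R-u\in\cS$ is bounded above, so $u_R\leq u$. By (C), $u_R$ increases locally uniformly to a solution $\underline u$. The difference $v:=u-\underline u\in\cS$ satisfies $0\leq v\leq u-u_R$ for each $R$. Therefore its extension by zero to $t\leq0$ is continuous.

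This extension belongs to $\cS$ in $\R^n\times\R$. Indeed, a test function $\phi$ touching it from above at a point of $\{t=0\}$ has $\phi_t\leq0$ and $D^2\phi\geq0$ there, and one touching from below satisfies the opposite inequalities. A Harnack chain of length $C_T(1+|x|^2)$ now gives
\[
v(x,t)\leq e^{C_T(1+|x|^2)}v(0,T+1)\quad\mbox{for }0\leq t\leq T .
\]
By (B), $v\equiv0$. Finally, monotonicity and \eqref{eq:fatou} give
\[
\cM[u(\cdot,t)]=\lim_{R\to\infty}\cM[u_R(\cdot,t)]=\lim_{R\to\infty}\cM[g\chi(\cdot/R)]=\cM[g].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The mass is conserved by Lemma~\ref{lem:widder}, and positive by Corollary~\ref{cor:strict}. For each $R$,
\begin{equation}\label{eq:lower}
\cT_\sigma u\geq\cT_\sigma u_R\longrightarrow\cM[g\chi(\cdot/R)]\,\Phi\quad\mbox{locally uniformly as }\sigma\to\infty,
\end{equation}
and $\cM[g\chi(\cdot/R)]\uparrow M$. This settles the case $M=\infty$.

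Assume that $M<\infty$. The Harnack inequality gives, for every $(x,t)\in\R^n\times\R_+$,
\begin{equation}\label{eq:bump}
u(\cdot,2t)\geq C^{-1}u(x,t)\,\chi\big((\cdot-x)/\sqrt t\big).
\end{equation}
Take the mass of both sides, and use \eqref{eq:scaling} and $\cM[\chi]>0$. The result is
\begin{equation}\label{eq:smoothing}
u(x,t)\leq CMt^{-\alpha}.
\end{equation}
Hence the family $\{u_{[t]}\}$ is precompact for locally uniform convergence. Any limit $f$ along a sequence $t_j\to\infty$ satisfies $f\geq M\varphi$ by \eqref{eq:lower}. It also satisfies $\cM[f]\leq M$ by \eqref{eq:fatou}, because $\cM[u_{[t]}]=M$. Corollary~\ref{cor:strict} forces $f=M\varphi$. Thus $u_{[t]}\to M\varphi$ locally uniformly.

Suppose that the convergence is not uniform. Then there are $\ep>0$ and points $(x_j,t_j)$ with $t_j\to\infty$, $|x_j|^2/t_j\to\infty$ and $t_j^\alpha u(x_j,t_j)\geq\ep$. Let $U$ be the bounded solution with $U(\cdot,0)=\chi$. Fix $r>0$ and put $s_j:=|x_j|^2/r^2$. By \eqref{eq:bump} and the maximum principle, for large $j$,
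\[
u_{[s_j]}\Big(r\frac{x_j}{|x_j|}\Big)=s_j^\alpha u(x_j,s_j)\geq\frac\ep C\Big(\frac{s_j}{t_j}\Big)^\alpha U\Big(0,\frac{s_j}{t_j}-2\Big)\longrightarrow\frac\ep C\,\cM[\chi].
\]
Therefore $M\max_{|y|=r}\varphi\geq\ep\cM[\chi]/C$ for every $r>0$. This contradicts the decay of $\varphi$.
\end{proof}

\begin{remark}
The Gaussian bound can also be dropped from the uniqueness of $\Phi$. Let $U$ be any positive solution with $U(x,t)=\sigma^{\alpha'}U(\sigma^{1/2}x,\sigma t)$ for all $\sigma>0$. Theorem~\ref{thm:all}, applied to $U(x,t+1)$, shows that $\alpha'\leq\alpha$, and that $U$ is a multiple of $\Phi$ if $\alpha'=\alpha$.
\end{remark}

\section{Estimates for the mass and the error}\label{sec:quant}

We prove Theorem~\ref{thm:quant} by adding the data one annulus at a time. The argument is arranged so that it will also give Theorem~\ref{thm:sharp}.

\begin{definition}
An exponent $\gamma\in(0,1]$ is \emph{admissible} if there are an integer $m\geq1$ and a constant $C$ with the following property. For all $f\in X_+$ and $c\geq0$, with $\ep:=\|f-c\varphi\|$, there exist $c'\geq0$ and $z'\in\R^n$ such that
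\begin{equation}\label{eq:adm1}
|z'|\leq\tfrac12,\qquad|c'-c|+c'|z'|\leq C\ep,
\end{equation}
and
\begin{equation}\label{eq:adm2}
\|(\cR^mf)^{z'}-c'\varphi\|\leq2^{-m\gamma-1}\ep .
\end{equation}
\end{definition}

By \eqref{eq:rapid}, every $\gamma\in(0,1]$ with $\gamma<2\delta$ is admissible, with $c'=\cM[f]$ and $z'=0$.

\begin{prop}\label{prop:iterate}
If $\gamma$ is admissible, then \eqref{eq:error} and the upper bound in \eqref{eq:twosided} hold. If $\gamma=1$ is admissible and $\int_0^\infty g^*(r)r^{2\alpha}\,dr<\infty$, then \eqref{eq:center} holds for a unique $x_0$.
\end{prop}

\begin{proof}
We may assume that $\int_0^\infty g^*(r)r^{2\alpha-1}\,dr<\infty$; in particular, $g$ is bounded. Put $L:=2^m$ and, for $k\in\mathbb Z$,
\[
f_k:=(u_{L^k})_{[L^{2k}]},\qquad a_k:=L^{2\alpha k}g^*(L^k).
\]
The initial value of $\cT_{L^{2k}}(u_{L^{k+1}}-u_{L^k})$ is bounded by $a_k$ and vanishes outside $B_{2L}$. That of $\cT_{L^{2k}}(u-u_{L^k})$ is also bounded by $a_k$. So \eqref{eq:tail}, the maximum principle and Lemma~\ref{lem:widder} give
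\begin{equation}\label{eq:pseudo}
\|f_{k+1}-\cR^mf_k\|\leq Ca_k,\qquad\|u_{[L^{2k}]}-f_k\|_\infty\leq a_k .
\end{equation}
In the same way, $\|f_k\|\leq CL^{2\alpha k}\sup g\to0$ as $k\to-\infty$.

Fix $k_0<0$. For $k\geq k_0$ we define $c_k\geq0$ and $z_k\in\overline B_1$, and write
\[
\ep_k:=\|f_k^{z_k}-c_k\varphi\| .
\]
Begin with $c_{k_0}=0$ and $z_{k_0}=0$. Given $c_k$ and $z_k$, apply the definition of admissibility to $f_k^{z_k}$ and $c_k$, and set $c_{k+1}:=c'$ and $z_{k+1}:=z_k/L+z'$. Then $|z_{k+1}|\leq1$ and
\begin{equation}\label{eq:recursion}
\ep_{k+1}\leq\tfrac12L^{-\gamma}\ep_k+Ca_k,\qquad|c_{k+1}-c_k|+c_{k+1}|z_{k+1}-z_k/L|\leq C_1\ep_k .
\end{equation}
The second inequality implies $c_{k+1}|z_{k+1}|\leq L^{-1}c_k|z_k|+C_1\ep_k$. Since $\gamma\leq1$, the quantity $D_k:=c_k|z_k|+2C_1L^\gamma\ep_k$ therefore satisfies
\[
D_{k+1}\leq L^{-\gamma}D_k+Ca_k .
\]
Summing this recursion, we get
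\begin{equation}\label{eq:sums}
\sum_{k\geq k_0}D_k\leq C\|f_{k_0}\|+C\sum_{j\in\mathbb Z}a_j,\qquad
\sum_{k\geq0}D_k\leq C\|f_{k_0}\|+C\sum_{j\in\mathbb Z}\min\{1,L^j\}^\gamma a_j .
\end{equation}
Because $g^*$ is nonincreasing, the two series on the right are bounded by constant multiples of the last integral in \eqref{eq:twosided} and of the integral in \eqref{eq:error} with $t=1$, respectively.

By \eqref{eq:rapid}, $|\cM[f_k]-c_k|\leq C\ep_k\to0$ as $k\to\infty$, while $\cM[f_k]=\cM[g\chi(\cdot/L^k)]\to M$. Hence $c_k\to M$, and
\begin{equation}\label{eq:ck}
|M-c_k|\leq C_1\sum_{j\geq k}\ep_j .
\end{equation}
For $k=k_0$ this gives $M\leq C\sum_{k\geq k_0}D_k$. For $k=0$, together with \eqref{eq:pseudo}, it gives
\[
\|u(\cdot,1)-M\varphi\|_\infty\leq a_0+\ep_0+Cc_0|z_0|+C|M-c_0|\leq a_0+C\sum_{k\geq0}D_k .
\]
Use \eqref{eq:sums} and let $k_0\to-\infty$. We obtain the upper bound in \eqref{eq:twosided}, and \eqref{eq:error} for $t=1$. Applying the latter to $\cT_tu$ gives \eqref{eq:error} for every $t$.

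Now let $\gamma=1$ and $\int_0^\infty g^*(r)r^{2\alpha}\,dr<\infty$, and keep $k_0$ fixed. Then $\sum L^ka_k<\infty$, and so $\sum L^k\ep_k<\infty$ by \eqref{eq:recursion}. By \eqref{eq:ck}, $c_k=M+o(L^{-k})$. Since $M>0$, the second inequality in \eqref{eq:recursion} shows that $L^kz_k$ converges to some $x_0$. Thus
\[
\|u_{[L^{2k}]}-M\varphi(\cdot-L^{-k}x_0)\|_\infty=o(L^{-k}),
\]
which is \eqref{eq:center} along the times $t=L^{2k}$. The norm $\|u(\cdot,t)-M\Phi(\cdot-x_0,t)\|_\infty$ is nonincreasing in $t$, so \eqref{eq:center} follows. The point $x_0$ is unique because
\[
t^{\alpha+1/2}\|\Phi(\cdot-x_0,t)-\Phi(\cdot-x_1,t)\|_\infty\to\|(x_0-x_1)\cdot D\varphi\|_\infty,
\]
and this limit is positive if $x_0\neq x_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Only the lower bound in \eqref{eq:twosided} remains. This time put
\[
f_k:=(u_{2^k})_{[4^k]},\qquad a_k:=4^{\alpha k}\max\{g_*(r):2^k\leq r\leq2^{k+1}\}.
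\]
The supersolution $\cT_{4^k}(u_{2^{k+1}}-u_{2^k})$ has the nonnegative initial value $4^{\alpha k}g(2^kx)(\chi(x/2)-\chi(x))$. This is at least $a_k/2$ on one of the two shells $\{\frac32\leq|x|\leq2\}$ and $\{2\leq|x|\leq3\}$. Compare with the solutions of $v_t+\cP^+(D^2v)=0$ starting from fixed bump functions in these shells, which are positive for $t>0$. We find a positive continuous $\zeta$, independent of $k$ and $g$, such that $f_{k+1}\geq\cR f_k+a_k\zeta$. Since $\cM[f_k]\leq M$ for all $k$, Lemma~\ref{lem:gain} gives
\[
M\geq\eta\sum_{k\in\mathbb Z}a_k\geq\frac1C\int_0^\infty g_*(r)\,r^{2\alpha-1}\,dr.\qedhere
\]
\end{proof}

\section{The optimal rate for rotationally invariant operators}\label{sec:sharp}

In this section $F$ is rotationally invariant, and our aim is to show that $\gamma=1$ is admissible. By uniqueness $\varphi$ is radial, and we write $\varphi=\varphi(r)$. We begin with the signs of the derivatives of $\Phi$.

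\begin{lem}\label{lem:ode}
We have $\varphi'(r)<0$ for $r>0$. There is $r_0>0$ such that $\Phi_t<0$ for $|x|<r_0\sqrt t$ and $\Phi_t>0$ for $|x|>r_0\sqrt t$.
\end{lem}

\begin{proof}
Let $\Theta(b,s)$ be the unique number $a$ with $F(\operatorname{diag}(a,b,\dots,b))=-s$. By \eqref{eq:hyp}, $\Theta$ is Lipschitz, positively homogeneous, and strictly increasing in $s$. Testing \eqref{eq:profile} with radial functions shows that
\[
\varphi''=\Theta\big(\varphi'/r,\,-\alpha\varphi-r\varphi'/2\big)\quad\mbox{in }(0,\infty)
\]
in the viscosity sense. The right side is continuous, so $\varphi\in C^2(0,\infty)$. The function $P:=-r\varphi'/\varphi$ satisfies $P(0+)=0$ and
\[
rP'=P+P^2-\Theta\big(-P,\,r^2(P/2-\alpha)\big),\qquad\Phi_t(\cdot,1)=(P/2-\alpha)\varphi .
\]

At a zero of $P$ we have $rP'=-\Theta(0,-\alpha r^2)>0$. So if $P(r_1)\leq0$ for some $r_1>0$, then $P<0$ on $(0,r_1)$, and $\varphi$ has a local minimum at the origin. Testing \eqref{eq:profile} there with a constant gives $0\geq\alpha\varphi(0)$, which is false. Hence $P>0$.

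At any point where $P=2\alpha$, the value of $rP'$ is $\theta:=2\alpha+4\alpha^2-\Theta(-2\alpha,0)$, which does not depend on $r$. There is a first such point $r_0$, since $\varphi$ decays faster than $r^{-2\alpha}$. Thus $\theta\geq0$. If $\theta=0$, uniqueness for the ODE would give $P\equiv2\alpha$. So $\theta>0$, and $P$ crosses the level $2\alpha$ exactly once.
\end{proof}

Since $F$ need not be differentiable, we cannot linearize the equation at $\Phi$. Instead we call $w$ a \emph{tangent solution} if it is the locally uniform limit in $\R^n\times\R_+$ of $(U_j-\Phi)/\ep_j$, where $0<\ep_j\to0$ and $U_j$ is a solution in $\R^n\times(t_j,\infty)$ with $t_j\to0$. For such a $w$, all $a,\tau\in\R$, $b\in\R^n$ and every orthogonal matrix $O$,
\begin{equation}\label{eq:tangent}
w-a\Phi-b\cdot D\Phi-\tau\Phi_t\in\cS,\qquad w(x,t)-w(Ox,t)-b\cdot D\Phi(x,t)\in\cS .
\end{equation}
Indeed, these functions are the locally uniform limits of $\ep_j^{-1}$ times the differences of solutions
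\[
U_j(x,t)-(1+\ep_ja)\Phi(x+\ep_jb,t+\ep_j\tau)\qquad\mbox{and}\qquad U_j(x-\ep_jb,t)-U_j(Ox,t).
\]

\begin{prop}\label{prop:liouville}
There is $\beta\in(\frac12,1)$ with the following property. Let $w$ be a tangent solution which is bounded for $t\geq1$ and satisfies $\|w_{[t]}\|\leq C_0t^{-\beta}$ for $0<t\leq1$. Then $w=a\Phi+b\cdot D\Phi$ for some $a\in\R$ and $b\in\R^n$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to a radial function.} Let $|e|=1$, and let $O_e$ be the reflection in $e^\perp$. By Lemma~\ref{lem:ode}, we may use Lemma~\ref{lem:osc} in $\{x\cdot e>0\}$ with $H=-\partial_e\Phi$ and $\mu=\frac12$. By symmetry, the resulting exponent $\delta_1$ does not depend on $e$. Fix $\beta$ with $\frac12<\beta<\min\{1,\frac12+\delta_1\}$.

Put $W(x,t):=w(x,t)-w(O_ex,t)$. For $0<s\leq1$, \eqref{eq:tangent} shows that $s^{1/2}\cT_sW$ satisfies the hypotheses of Lemma~\ref{lem:osc} with $J=\R$, $c_0=0$ and $\ep_0=2C_0s^{1/2-\beta}$. Evaluating the conclusion at time $t/s$, we find $c(s)\in\R$ such that
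\[
|t^{1/2}W_{[t]}+c(s)\partial_e\varphi|\leq CC_0\,s^{1/2+\delta_1-\beta}\,t^{-\delta_1}\rho\quad\mbox{for all }t\geq s .
\]
Letting $s\to0$ shows that $W$ is a constant multiple of $\partial_e\Phi$.

Since $\varphi'(1)\neq0$, we can choose $b$ so that $\tilde w:=w-b\cdot D\Phi$ satisfies $\int_{\partial B_1}\tilde w(x,1)\,x\,dS=0$. For each $e$, the function $\tilde w(x,t)-\tilde w(O_ex,t)=W-2(b\cdot e)\partial_e\Phi$ is a constant multiple of $\partial_e\Phi$. At $t=1$ it is orthogonal to $x\cdot e$ on $\partial B_1$, so it vanishes. Hence $\tilde w$ is radial.

\emph{Step 2: an estimate for subsolutions.} For $\eta$ small and $R$ large, let
\[
A_-:=\{|x|\leq(r_0-\eta)\sqrt t\},\qquad A_+:=\{(r_0+\eta)\sqrt t\leq|x|\leq R\sqrt t\}.
\]
We can fix $R$ and $\eta$ so that every bounded nonnegative subsolution $V$ on $\R^n\times[1,4]$ which vanishes on $A_-\cup A_+$ satisfies
\begin{equation}\label{eq:thin}
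\|V_{[4]}\|\leq\tfrac18\|V_{[1]}\| .
\end{equation}
Indeed, \eqref{eq:tail} gives $V_{[4]}(y)\leq C\|V_{[1]}\|\rho(2y)$, which suffices for $|y|>R$ if $R$ is large. If $\big||y|-r_0\big|<\eta$, then $V$ vanishes in $B_1(2y)\times(3,4)$ outside a set of measure $C\eta$. So (E) gives $V_{[4]}(y)\leq C\eta\|V_{[1]}\|$, which suffices if $\eta$ is small. At all other points $V_{[4]}=0$.

\emph{Step 3: nodal domains.} Fix $c\in\R$, $\tau>0$, $t_1>0$ and a choice of sign, and put
\[
v:=\pm\tilde w-c\Phi+\tau\Phi_t .
\]
By \eqref{eq:tangent}, $v\in\cS$. We regard $v$ also as a function of $(r,t)\in[0,\infty)\times(0,t_1]$. We claim that there are no $r_1<r_2$ with
\begin{equation}\label{eq:order}
v(r_1,t_1)>0>v(r_2,t_1).
\end{equation}

Since $\beta<1$, we have $tv_{[t]}\to\tau\Phi_t(\cdot,1)$ in $X$ as $t\to0$. By Lemma~\ref{lem:ode}, there is $t_0\in(0,t_1)$ such that $v<0$ on $A_-^0$ and $v>0$ on $A_+^0$, where $A^0_\pm:=A_\pm\cap\{0<t\leq t_0\}$.

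Every connected component $G$ of $\{v\neq0\}$ in $[0,\infty)\times(0,t_1]$ meets $A_-^0\cup A_+^0$. To see this, suppose that $G$ does not. The function $V:=|v|\mathbf 1_G$ is a continuous subsolution, because a test function touching it from above at a zero has a local minimum there. By \eqref{eq:thin} and scaling, for $t\leq t_0$ and every $k$,
\[
\|V_{[t]}\|\leq8^{-k}\|v_{[4^{-k}t]}\|,
\]
and the right side is $O(2^{-k})$ as $k\to\infty$. So $V=0$ for $t\leq t_0$, and then for $t\leq t_1$ by the maximum principle. This is absurd.

If \eqref{eq:order} held, there would therefore be a path in $\{v>0\}$ from $(r_1,t_1)$ to $A_+^0$, and a path in $\{v<0\}$ from $(r_2,t_1)$ to $A_-^0$. Choose $t_*>0$ below both paths, and prolong them inside $A_+^0$ and $A_-^0$ down to $t=t_*$. We obtain two disjoint paths across the planar strip $t_*\leq t\leq t_1$ whose endpoints are in opposite orders on its two sides. This is impossible, and the claim is proved.

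Since $c$ is arbitrary, the claim says that $(\pm\tilde w+\tau\Phi_t)/\Phi$ is nondecreasing in $r$ at each time. Let $\tau\to0$ and use both signs, to get $\tilde w=a(t)\Phi$. The maximum principle, applied to $\tilde w-a(s)\Phi\in\cS$ for $t\geq s$, shows that $a$ is constant.
\end{proof}

We now return to the nonlinear equation. For $f\in X_+$, define
\[
d(f):=\inf\{\|c^{-1}f^z-\varphi\| : c>0,\ z\in\R^n\}.
\]
This quantity is unchanged when $f$ is translated or multiplied by a positive constant. By \eqref{eq:rapid},
\begin{equation}\label{eq:stable}
d(\cR^kf)\leq Cd(f)\quad\mbox{for all }k\geq0 .
\end{equation}
We also need to compare the parameters at consecutive steps. For all sufficiently small $\eta$,
\begin{equation}\label{eq:param}
\|c^{-1}f^z-\varphi\|\leq\eta,\quad\|\tilde c^{-1}(\cR f)^{\tilde z}-\varphi\|\leq\eta\quad\Longrightarrow\quad|\log(\tilde c/c)|+|\tilde z-z/2|\leq C\eta .
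\end{equation}
Indeed, $\|c^{-1}(\cR f)^{z/2}-\varphi\|\leq C\eta$, and so $\|\tilde c\varphi^{z/2-\tilde z}-c\varphi\|_\infty\leq C\eta(c+\tilde c)$. Comparing maxima gives $|\tilde c/c-1|\leq C\eta$. It then remains to use the inequality $\|\varphi^\xi-\varphi\|_\infty\geq C^{-1}\min\{1,|\xi|\}$.

\begin{lem}\label{lem:decay}
There are $C,\ep_*>0$ such that $d(\cR^kf)\leq C4^{-\beta k}d(f)$ for all $k\geq0$, whenever $f\in X_+$ and $d(f)\leq\ep_*$.
\end{lem}

\begin{proof}
Otherwise there are $f_j\in X_+$ with $d(f_j)\to0$ such that $4^{\beta k}d(\cR^kf_j)>j\,d(f_j)$ for some $k$. Let $k_j$ be the first such $k$, and let $\ep_j:=d(\cR^{k_j}f_j)>0$. By \eqref{eq:stable}, $k_j\to\infty$ and $\ep_j\to0$. After translating $f_j$ and multiplying it by a constant, we may assume that $\|\cR^{k_j}f_j-\varphi\|\leq2\ep_j$.

Let $U_j$ be the bounded solution for $t\geq4^{-k_j}$ whose profile at the initial time is $f_j$. Its profile at time $4^{-i}$ is $f_{j,i}:=\cR^{k_j-i}f_j$. By the choice of $k_j$, we have $d(f_{j,i})\leq4^{\beta i}\ep_j$ for $0\leq i\leq k_j$. Choose $(c_i,z_i)$, depending on $j$, with $(c_0,z_0)=(1,0)$ and
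\[
\|c_i^{-1}f_{j,i}^{z_i}-\varphi\|\leq2\cdot4^{\beta i}\ep_j .
\]
As long as $4^{\beta i}\ep_j$ is below a small fixed constant, \eqref{eq:param} gives
\[
|\log(c_i/c_{i-1})|+|z_i-2z_{i-1}|\leq C4^{\beta i}\ep_j .
\]
Since $4^\beta>2$, it follows that $|\log c_i|+|z_i|\leq C4^{\beta i}\ep_j$. Hence, for each $i$ and all large $j$,
\[
\|f_{j,i}-\varphi\|\leq C4^{\beta i}\ep_j,
\]
with $C$ independent of $i$ and $j$.

By \eqref{eq:tail}, (B) and (C), a subsequence of $w_j:=(U_j-\Phi)/\ep_j$ converges to a tangent solution $w$ satisfying the hypotheses of Proposition~\ref{prop:liouville}. So $w=a\Phi+b\cdot D\Phi$. The bound for $i=1$ and \eqref{eq:tail} give $|w_j(y,1)|\leq C\rho(2y)$, and therefore the convergence at $t=1$ takes place in $X$. Thus, in $X$,
\[
\cR^{k_j}f_j=\varphi+\ep_j(a\varphi+b\cdot D\varphi)+o(\ep_j)=(1+\ep_ja)\varphi^{\ep_jb}+o(\ep_j).
\]
This gives $\ep_j=d(\cR^{k_j}f_j)=o(\ep_j)$, a contradiction.
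\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By Proposition~\ref{prop:iterate}, it suffices to show that $\gamma=1$ is admissible. Let $f\in X_+$, $c\geq0$ and $\ep:=\|f-c\varphi\|$. We show that for every $m\geq0$ there are $c'\geq0$ and $z'$ satisfying \eqref{eq:adm1} and
\begin{equation}\label{eq:goal}
\|(\cR^mf)^{z'}-c'\varphi\|\leq C4^{-\beta m}\ep,
\end{equation}
with constants independent of $m$. Since $\beta>\frac12$, this gives \eqref{eq:adm2} for large $m$. The cases $\ep=0$ and $f\equiv0$ are trivial, and we exclude them. Let $\ep_1\in(0,\ep_*]$ be a small constant.

Suppose first that $\ep\leq\ep_1c$. By homogeneity we may take $c=1$. Lemma~\ref{lem:decay} provides $(c_k,z_k)$, with $(c_0,z_0)=(1,0)$, such that $\|c_k^{-1}(\cR^kf)^{z_k}-\varphi\|\leq C4^{-\beta k}\ep$. By \eqref{eq:param}, $|\log c_k|+|z_k|\leq C\ep$ for all $k$. If $\ep_1$ is small enough, then $(c',z')=(c_m,z_m)$ has the required properties.

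Suppose now that $\ep>\ep_1c$. Then $c$, $\|f\|$ and $M_f:=\cM[f]>0$ are all at most $C\ep$. Using \eqref{eq:tail} outside a large ball and \eqref{eq:smoothing} inside it, we get $\|\cR f\|\leq\frac18\|f\|+CM_f$. The mass is conserved, so by iteration
\[
\|\cR^kf\|\leq8^{-k}\|f\|+CM_f\quad\mbox{for all }k\geq0 .
\]
Let $k$ be the first nonnegative integer with $8^{-k}\|f\|\leq M_f$. Then $\|\cR^kf\|\leq CM_f$ and $M_f\leq C8^{-k}\ep$. By \eqref{eq:rapid}, there is an integer $l$, depending only on $F$, such that $\|\cR^{k+l}f-M_f\varphi\|\leq\ep_1M_f$.

If $m\leq k+l$, then $\|\cR^mf\|\leq C8^{-m}\ep$, and we take $c'=0$ and $z'=0$. If $m>k+l$, we apply the first case to $\cR^{k+l}f$ and $M_f$. It gives $c'\leq CM_f$ and $|z'|\leq\frac12$ for which the left side of \eqref{eq:goal} is at most
\[
C4^{-\beta(m-k)}M_f\leq C4^{-\beta m}\ep .
\]
In both situations \eqref{eq:adm1} holds, because $c$ and $c'$ are at most $C\ep$.
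\end{proof}

\section{Slow convergence for general operators}\label{sec:slow}

In this section we prove Theorem~\ref{thm:slow}. Fix $\gamma\in(0,1)$. We first take $n=4$ and write $x=(z_1,z_2)\in\mathbb C^2=\R^4$. For a unit vector $\omega$ and $p,q>0$, consider the real symmetric matrix
\[
A_\omega:=qI+(1-q)\,\omega\otimes\omega+(p-q)\,(i\omega)\otimes(i\omega).
\]
Its eigenvalues are $1,p,q,q$, and its trace is $\nu:=1+p+2q$. We treat two operators at once:
\begin{align*}
F(N)&:=-\max_{|\omega|=1}\trace(A_\omega N),&&p=1-\gamma/2,\quad q=\gamma^2/48&&\mbox{(concave case)},\\
F(N)&:=-\min_{|\omega|=1}\trace(A_\omega N),&&p=48/\gamma,\quad q=2&&\mbox{(convex case)}.
\end{align*}
Both satisfy \eqref{eq:hyp} and are invariant under the unitary group $U(2)$. In both cases
\begin{equation}\label{eq:choice}
\gamma(\gamma+\nu-2)\geq24q .
\end{equation}

For $\Gamma:=t^{-\nu/2}e^{-|x|^2/4t}$ we have
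\[
\trace(A_\omega D^2\Gamma)=\Big(\frac{x\cdot A_\omega x}{4t^2}-\frac\nu{2t}\Big)\Gamma .
\]
The eigenvalue $1$ of $A_\omega$ is simple. It is the largest in the concave case and the smallest in the convex case. So for $x\neq0$ the extremum defining $F(D^2\Gamma)$ is attained exactly at $\omega=\pm x/|x|$, and its value is $\Gamma_t$. Thus $\Gamma$ is a solution, and by uniqueness $\Phi=\Gamma$ and $\alpha=\nu/2$.

We next construct a slowly decaying comparison function in the connected cone $\Omega:=\{|z_1|>|z_2|\}$.

\begin{lem}\label{lem:sub}
There are a nonempty open set $G$ with compact closure in $\Omega$, and a function $\psi\in C^\infty(\Omega)$ which is positive in $G$ and zero on $\partial G$, such that $W:=t^{-\gamma/2}\Phi\,\psi(x/\sqrt t)$ satisfies
\[
\trace(A_{x/|x|}D^2W)-W_t\geq C^{-1}t^{-1-\gamma/2}\Phi\quad\mbox{whenever }x/\sqrt t\in\overline G .
\]
\end{lem}

\begin{proof}
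Let $r=|x|$ and $Y:=(|z_1|^2-|z_2|^2)/r^2$. On the unit sphere, $\Delta_{S^3}Y=-8Y$ and $|\nabla Y|^2=4(1-Y^2)$. Hence $E:=Y^2-\frac14$ satisfies $\Delta_{S^3}E=2-24E$. For small $\eta>0$, put
\[
\psi:=r^\gamma E-\eta(1+r^2),\qquad G:=\{\psi>0\}\cap\Omega .
\]
The set $G$ is nonempty. On it $Y>\frac12$, and $r$ is bounded away from $0$ and $\infty$. So $\overline G$ is a compact subset of $\Omega$.

If a function $f$ is invariant under $x\mapsto e^{i\theta}x$, then differentiating twice in $\theta$ gives $(ix)\cdot D^2f\,(ix)=x\cdot Df$. Consequently
\[
\trace(A_{x/|x|}D^2f)=f_{rr}+\frac{\nu-1}rf_r+\frac q{r^2}\Delta_{S^3}f .
\]
Applying this to $W$, we find $\trace(A_{x/|x|}D^2W)-W_t=t^{-1-\gamma/2}\Phi\cdot(\mathcal L\psi)(x/\sqrt t)$, where
\[
\mathcal L\psi:=\psi_{rr}+\Big(\frac{\nu-1}r-\frac r2\Big)\psi_r+\frac q{r^2}\Delta_{S^3}\psi+\frac\gamma2\psi .
\]
For our choice of $\psi$,
\[
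\mathcal L\psi=r^{\gamma-2}\Big[\big(\gamma(\gamma+\nu-2)-24q\big)E+2q\Big]-\eta\Big[2\nu+\frac\gamma2-\Big(1-\frac\gamma2\Big)r^2\Big].
\]
On $\overline G$ we have $E>0$, so \eqref{eq:choice} gives $\mathcal L\psi\geq2qr^{\gamma-2}-\eta(2\nu+1-r^2/2)$. If $\eta$ is small enough, this is positive for every $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $n=4$. Take a nonnegative, nonzero $g\in C_c^\infty(\Omega)$ depending only on $|z_1|$ and $|z_2|$. Let $u$ be the bounded solution with data $g$, and let $M=\cM[g]$. By unitary invariance, $u$ depends only on $|z_1|$, $|z_2|$ and $t$, and $\tilde u(z_1,z_2,t):=u(z_2,z_1,t)$ is also a solution. The difference $v:=u-\tilde u\in\cS$ vanishes on $\partial\Omega$, and equals $g$ in $\Omega$ at $t=0$. By (B) and (C), $v>0$ in $\Omega\times\R_+$.

By (F), $u$ and $\tilde u$ are classical solutions, and both $D^2u_{[t]}$ and $D^2\tilde u_{[t]}$ converge locally uniformly to $MD^2\varphi$. At each point put $B(x,t):=A_\omega$, where $\omega$ attains the extremum in $F(D^2\tilde u)$ in the concave case, and in $F(D^2u)$ in the convex case. Then, pointwise,
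\[
v_t\geq\trace(BD^2v).
\]
For $y\neq0$, the extremum in $F(MD^2\varphi(y))$ is attained only at $\pm y/|y|$. Therefore $B(\sqrt t\,y,t)\to A_{y/|y|}$ as $t\to\infty$, uniformly for $y\in\overline G$.

We have $|D^2W|\leq Ct^{-1-\gamma/2}\Phi$ for $x/\sqrt t\in\overline G$. So Lemma~\ref{lem:sub} gives $T>0$ such that
\[
W_t<\trace(BD^2W)\quad\mbox{in }\Sigma:=\{t\geq T,\ x/\sqrt t\in\overline G\}.
\]
Choose $c>0$ with $v>cW$ on $\Sigma\cap\{t=T\}$. On the lateral boundary of $\Sigma$ we have $W=0<v$. The strict inequality above rules out a first interior zero of $v-cW$, and so $v>cW$ throughout $\Sigma$.

Fix $y_0\in G$. Since $\Phi$ is unchanged when $z_1$ and $z_2$ are exchanged, for $t\geq T$ we obtain
\[
2\|u(\cdot,t)-M\Phi(\cdot,t)\|_\infty\geq v(\sqrt t\,y_0,t)\geq c\,\varphi(y_0)\psi(y_0)\,t^{-\alpha-\gamma/2}.
\]

For $n>4$, write $x=(x',x'')\in\R^4\times\R^{n-4}$ and use the operator $F(D^2_{x'}u)-\Delta_{x''}u$. It satisfies \eqref{eq:hyp} and has the same convexity or concavity as $F$. Its self-similar solution is $t^{-\alpha}e^{-|x|^2/4t}$, with $\alpha=(\nu+n-4)/2$. Let $h(x'',t)$ be the bounded solution of the heat equation with nonnegative, nonzero data in $C_c^\infty(\R^{n-4})$. By homogeneity, $u(x',t)h(x'',t)$ is a solution. For large $t$, $h(0,t)$ is comparable to $t^{-(n-4)/2}$. Exchanging $z_1$ and $z_2$ at the point $(\sqrt t\,y_0,0)$ gives the required lower bound as before.
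\end{proof}

\begin{remark}
Two questions are left open. We do not know whether \eqref{eq:error} holds with $\gamma=1$ for every $F$ when $n=2$ or $n=3$. Also, \eqref{eq:twosided} determines the mass of radially nonincreasing data up to a constant factor, but it is not a formula for $\cM[g]$. The question in \cite{AT} about the nature of this quantity is therefore answered only in part.
\end{remark}

\end{document}
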